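\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\title{A short proof that the plane Cremona group is compactly presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zimmermann's theorem that the complex plane Cremona group is compactly presented. We show directly that, over any algebraically closed field, the Cremona group is the amalgamated product of $\Aut(\PP^2)$ and $\Aut(\PP^1\times\PP^1)$ modulo one relation. The argument uses no earlier presentation of the group and no case analysis of infinitely near base-points.
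\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, and write $\Bir(\PP^2)$ for the group of birational self-maps of the projective plane over $k$. By the Noether--Castelnuovo theorem \cite[Chapter~V, \S5, Theorem~2]{Sha67}, it is generated by $\Aut(\PP^2)=\PGL_3(k)$ and the involution $\sigma=[yz:xz:xy]$.

For $k=\C$, Blanc and Furter \cite{BF13} defined the Euclidean topology on $\Bir(\PP^2)$. It is a Hausdorff group topology and induces the usual topology on $\PGL_3(\C)$. A topological group is \emph{compactly presented by} a compact subset $S$ if it has a presentation with generating set $S$ and relators of bounded length. Our purpose is to give a simple proof of the following result.

\begin{ThmA}[Zimmermann \cite{Zim16}]
For every compact neighbourhood $K$ of $1$ in $\Aut(\PP^2_\C)$, the group $\Bir(\PP^2_\C)$ with its Euclidean topology is compactly presented by $K\cup\{\sigma\}$.
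\end{ThmA}

The first presentation of $\Bir(\PP^2)$ is due to Gizatullin \cite{Giz82}, who used cell complexes attached to rational surfaces. Iskovskikh \cite{Isk85}, Wright \cite{Wri92} and Blanc \cite{Bla12} gave presentations that take the whole de Jonqui\`eres group $J$ as a building block. For the approach through the Sarkisov program see \cite{LZ20}, and for a general account see \cite{Lam26}. Zimmermann proved Theorem~A by showing that the Cremona group is the amalgam of $\Aut(\PP^2)$, $\Aut(\PP^1\times\PP^1)$ and $\Aut(\FF_2)$ modulo one relation. Urech and Zimmermann \cite{UZ19} then obtained a presentation on the generators $\Aut(\PP^2)\cup\{\sigma\}$, which also yields Theorem~A. Both articles start from Blanc's theorem. They then carry out a second induction, on words in quadratic de Jonqui\`eres maps, in which infinitely near base-points must be dealt with by auxiliary conjugations.

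We deduce Theorem~A from the following statement, where $\rho=[z:y:x]$.

\begin{ThmB}
The group $\Bir(\PP^2)$ is the amalgamated product of $\Aut(\PP^2)$ and $\Aut(\PP^1\times\PP^1)$ along their intersection, modulo the relation $(\rho\sigma)^2=1$.
\end{ThmB}

This also gives Zimmermann's amalgam of three groups (Corollary~\ref{cor:three}). Theorem~B can be derived from \cite{UZ19}; the contribution here is its proof, which has two steps. First, the relations of $J$ are obtained by a computation with rational functions of one variable, without any geometry. This replaces the inductions of \cite{Zim16,UZ19}. Second, we observe that the self-intersection of a linear system is convex along a suitably ordered chain of elementary transformations. This confines the relevant chains to $\FF_0$ and $\FF_1$, so that a single rewriting rule reduces every relation. It replaces Blanc's theorem. Apart from textbook facts on Hirzebruch surfaces, we quote only the Noether--Castelnuovo theorem and the compact presentability of Lie groups.

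Several ideas are borrowed. Lifting $J$ to the abstract group first is the strategy of \cite{Zim16}. Lowering the largest degree along a relation is the method of \cite{Isk85,Bla12}, and the choice of the last maximum and the ordering of points by multiplicity both appear in \cite{Bla12}. The use of the Bruhat decomposition in Proposition~\ref{prop:J} is standard \cite{Ste68}, and the induction in Lemma~\ref{lem:add} is in the spirit of Baumslag's finitely presented metabelian group \cite{Bau72}. Chains of elementary transformations may be pictured as paths in a product of trees, as in \cite{LPU24}.

Section~\ref{s:groups} fixes the notation. Section~\ref{s:elem} contains the convexity argument and Section~\ref{s:rel} the computation in $J$. Theorems~B and~A are proved in Sections~\ref{s:iso} and~\ref{s:cp}. Only the last section assumes $k=\C$.

\section{Description of the subgroups in coordinates}\label{s:groups}

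We use the affine coordinates $(x,y)=[x:y:1]$, denote a birational map by the pair of its coordinate functions, and compose from right to left. We need four involutions:
\[
\sigma=(1/x,1/y),\qquad \rho=(1/x,y/x),\qquad \tau=(y,x),\qquad w=(x,1/y).
\]
The affine plane is also an open subset of $\FF_0=\PP^1\times\PP^1$. Let $P$ and $Q$ be the copies of $\PGL_2(k)$ acting on $x$ alone and on $y$ alone, and put
\[
L=\Aut(\PP^2),\qquad A^0=P\times Q,\qquad A=\Aut(\FF_0)=A^0\rtimes\langle\tau\rangle,\qquad C=L\cap A.
\]
The group $C$ is generated by $\tau$ and the maps $(ax+b,cy+d)$ with $ac\ne0$. The de Jonqui\`eres group
\[
J=\PGL_2(k(x))\rtimes P
\]
consists of the maps preserving the pencil $x=\mathrm{const}$ of lines through $[0:1:0]$. The stabiliser of this point in $L$ is $L_J=L\cap J$. Finally, $\Aut(\FF_2)$ is embedded as in \cite{Zim16}: in the coordinates $(v,y)$, where $v=xy$, it consists of the maps
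\begin{equation}\label{eq:F2}
(v,y)\mapsto\Big(\frac{ev+q(y)}{(cy+d)^2},\ \frac{ay+b}{cy+d}\Big),\qquad e(ad-bc)\ne0,\quad q\in k[y],\quad \deg q\le2 .
\end{equation}
This last group is used only in Corollary~\ref{cor:three}.

\begin{Def}
For $f=(f_1,f_2)\in\Bir(\PP^2)$, let $\delta(f)$ be the degree of $f_1$, written as a quotient of two coprime ternary forms of the same degree. Equivalently, $\delta(f)$ is the degree of the restriction of $f_1$ to a general line.
\end{Def}

Thus $\delta(\tau f)$ is the degree of $f_2$, and $\delta(jfl)=\delta(f)$ for all $j\in J$ and $l\in L$.

\begin{Lem}\label{lem:basic}
\begin{enumerate}
\item We have $L=L_J\cup L_J\tau L_J$.
\item If $j\in J$ and $\delta(\tau j)=1$, then $j\in A^0L_J$.
\item The group $\Aut(\FF_2)$ is generated by $\Aut(\FF_2)\cap L$ and $w$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The map $\tau$ moves $[0:1:0]$, and $L_J$ is transitive on $\PP^2\setminus\{[0:1:0]\}$.

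(2) The second coordinate of $j$ defines the pencil of lines through a point $p$, and $p\ne[0:1:0]$ as $j$ is birational. Take $l\in L_J$ with $l(p)=[1:0:0]$. Then $jl^{-1}$ preserves both pencils $x=\mathrm{const}$ and $y=\mathrm{const}$, so it lies in $A^0$.

(3) The maps \eqref{eq:F2} with $b=q(0)=0$ lie in $L$, since they send $x$ to $\frac{ex+q(y)/y}{a(cy+d)}$. In the coordinates $(v,y)$ we have $w=(v/y^2,1/y)$, which conjugates $(v+ty^2,y)$ to $(v+t,y)$ for $t\in k$. So the group generated by these elements contains all maps $(ev+q(y),y)$. It also induces all of $\PGL_2(k)$ on $y$, and hence equals $\Aut(\FF_2)$.
\end{proof}

\begin{Def}
Let $\Gamma$ be the quotient of $L*_CA$ by the relation $(\rho\sigma)^2=1$, where $\rho\in L$ and $\sigma\in A$. Let $\pi\colon\Gamma\to\Bir(\PP^2)$ be the natural homomorphism.
\end{Def}

By the Noether--Castelnuovo theorem $\pi$ is surjective. Since $L$ and $A$ embed in $\Bir(\PP^2)$, they embed in $\Gamma$, and we regard them as subgroups of $\Gamma$.

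\section{Elementary transformations, multiplicities, degrees}\label{s:elem}

In this section each Hirzebruch surface carries a ruling, that of $\FF_0$ being given by $x$, and isomorphisms are required to send fibres to fibres.

The \emph{elementary transformation} $\FF_e\dashrightarrow\FF_{e\pm1}$ centred at $p$ blows up $p$ and contracts the strict transform of the fibre through $p$ to a point $p'$ \cite[Example~V.5.7.1]{Har77}. It is defined up to an isomorphism of the target, and its inverse is the elementary transformation centred at $p'$. Let $\Lambda$ be a linear system without fixed components, with intersection number $d$ with a fibre and multiplicity $\mu$ at $p$. Its transform $\Lambda'$ has intersection number $d$ with a fibre and multiplicity $d-\mu$ at $p'$. Therefore
\begin{equation}\label{eq:square}
\Lambda'^2=\Lambda^2-\mu^2+(d-\mu)^2=\Lambda^2+d(d-2\mu).
\end{equation}
Let $F\subset\FF_e$ be a fibre and $E$ a section with $E^2=-e$. Writing $\Lambda\sim dE+bF$, we find
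\begin{equation}\label{eq:index}
\Lambda^2=ed^2+2d\,(\Lambda\cdot E)\ge ed^2.
\end{equation}

\begin{Rmk}\label{rmk:elem}
We recall two classical facts.

(1) \emph{Every $j\in J\setminus A^0$, viewed as a map $\FF_0\dashrightarrow\FF_0$, is a product of elementary transformations.} Indeed, up to an element of $P$, the map $j$ is given by a matrix in $\GL_2(k(x))$. Over the local ring of a point of $\PP^1$, with parameter $t$, a scalar multiple of this matrix has Smith normal form $\mathrm{diag}(t^n,1)$, and $n=0$ at all but finitely many points. The map $(t,y)\mapsto(t,ty)$ is an elementary transformation in the fibre $t=0$.

(2) \emph{A product $\FF_0\dashrightarrow\FF_1\dashrightarrow\FF_0$ of two elementary transformations lies in $A^0L_JA^0$.} To see this, realise $\FF_1$ as the blow-up of $[0:1:0]$, so that $\Aut(\FF_1)=L_J$. The identity of the affine plane extends to an elementary transformation $\eps\colon\FF_0\dashrightarrow\FF_1$ centred at $(\infty,\infty)$. As $A^0$ is transitive on $\FF_0$, every elementary transformation $\FF_0\dashrightarrow\FF_1$ lies in $L_J\eps A^0$. Apply this to the first map and to the inverse of the second.
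\end{Rmk}

\begin{Lem}\label{lem:convex}
Let $f\in\Bir(\PP^2)$ and $j\in J$, and put $d=\delta(f)$. Assume that $\delta(\tau f)\le d$ and $\delta(\tau jf)<d$. Then $j=q_r\cdots q_1$ with $q_1,\dots,q_r\in A^0L_JA^0$ and
\[
\delta(\tau q_s\cdots q_1f)<d\qquad\text{for }s=1,\dots,r.
\]
\end{Lem}

\begin{proof}
If $j\in A^0$, take $q_1=j$. Otherwise write $j=\eps_n\cdots\eps_1$ with elementary transformations $\eps_i\colon S_{i-1}\dashrightarrow S_i$, where $S_0=S_n=\FF_0$. Let $\Lambda_0$ be the transform of the system of lines under $f\colon\PP^2\dashrightarrow\FF_0$, and let $\Lambda_i$ be its transform on $S_i$. These systems have intersection number $d$ with a fibre, and
\begin{equation}\label{eq:ends}
\Lambda_0^2=2d\,\delta(\tau f)\le2d^2,\qquad \Lambda_n^2=2d\,\delta(\tau jf)<2d^2.
\end{equation}
Let $\mu_i\in\{0,\dots,d\}$ be the multiplicity of $\Lambda_{i-1}$ at the centre of $\eps_i$. Choose the factorisation with $n$ minimal and, subject to this, with $(\mu_1,\dots,\mu_n)$ lexicographically maximal.

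We claim that $\mu_i\ge\mu_{i+1}$. The centres of $\eps_i^{-1}$ and $\eps_{i+1}$ are distinct points of $S_i$, because $n$ is minimal. The multiplicities of $\Lambda_i$ at these points are $d-\mu_i$ and $\mu_{i+1}$. If the points lie on the same fibre, intersecting with it gives $(d-\mu_i)+\mu_{i+1}\le d$, which is the claim. If they do not, the two transformations can be performed in the opposite order. This exchanges $\mu_i$ and $\mu_{i+1}$, so the claim follows from maximality.

By the claim and \eqref{eq:square}, the sequence $\Lambda_0^2,\dots,\Lambda_n^2$ is convex. Hence \eqref{eq:ends} gives
\[
\Lambda_i^2<2d^2\qquad\text{for }i=1,\dots,n.
\]
By \eqref{eq:index}, each $S_i$ is $\FF_0$ or $\FF_1$. The two surfaces must alternate, so $n=2r$ and we may identify each $S_{2s}$ with $\FF_0$. Put $q_s=\eps_{2s}\eps_{2s-1}$. Then $q_s\in A^0L_JA^0$ by Remark~\ref{rmk:elem}(2), and $2d\,\delta(\tau q_s\cdots q_1f)=\Lambda_{2s}^2<2d^2$.
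\end{proof}

\section{The de Jonqui\`eres relations in $\Gamma$}\label{s:rel}

We lift to $\Gamma$ first the maps $(x,r(x)y)$, then the maps $(x,y+f(x))$, and then all of $J$. All products in this section are taken in $\Gamma$. We say that $w$ \emph{inverts} an element $\gamma$ if $w\gamma w=\gamma^{-1}$.

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(k)$, put
\[
\ell_g=cx+d,\qquad \bar g=\Big(\frac{ax+b}{cx+d},\,y\Big)\in P,\qquad
\lambda_g=\Big(\frac{ax+b}{cx+d},\,\frac{y}{cx+d}\Big)\in L_J .
\]
Both $g\mapsto\bar g$ and $g\mapsto\lambda_g$ are homomorphisms.

\begin{Lem}\label{lem:mult}
There is a homomorphism $m\colon k(x)^*\to\Gamma$ such that $m(\ell_g)=\lambda_g^{-1}\bar g$ for all $g\in\GL_2(k)$. It satisfies $\pi(m(r))=(x,ry)$. Its image is normalised by $P$, and $w$ inverts every $m(r)$.
\end{Lem}

\begin{proof}
If $\ell_h=1$, then $\lambda_h=\bar h$ in $C$. Two matrices with the same second row differ by such an $h$ on the left. So the formula $m(\ell_g)=\lambda_g^{-1}\bar g$ defines $m(\ell)$ for every non-zero polynomial $\ell$ of degree at most $1$. We have $\pi(m(\ell))=(x,\ell y)$, and for all $g,h\in\GL_2(k)$,
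\begin{equation}\label{eq:cocycle}
m(\ell_{gh})=\lambda_h^{-1}\lambda_g^{-1}\bar g\bar h=m(\ell_h)\cdot\bar h^{-1}m(\ell_g)\bar h .
\end{equation}
Using scalar matrices, we get $m(c)=(x,cy)\in C$ and $m(c\ell)=m(c)m(\ell)$ for $c\in k^*$.

The involution $w$ inverts $m(c)$, as both lie in $Q$. Taking $g=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives $m(x)w=\rho\bar gw=\rho\sigma$, so the relation $(\rho\sigma)^2=1$ says that $w$ inverts $m(x)$. By \eqref{eq:cocycle} with this $g$ and $h=\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, the element $m(ax+b)$ is conjugate to $m(x)$ under $P$. Since $w$ commutes with $P$, it inverts every $m(\ell)$.

Now let $\alpha=m(\ell)$ and $\beta=m(\ell')$, and choose $g,h$ with $\ell_h=\ell$ and $\ell_{gh}=\ell'$. By \eqref{eq:cocycle} we have $\alpha^{-1}\beta=\bar h^{-1}m(\ell_g)\bar h$, so $w$ inverts this element too. Thus
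\[
\alpha\beta^{-1}=w\alpha^{-1}\beta w=\beta^{-1}\alpha,
\]
and the elements $m(\ell)$ commute with each other. The group $k(x)^*$ is the product of $k^*$ and the free abelian group on the polynomials $x-a$, so $m$ extends to a homomorphism on $k(x)^*$. Its image is inverted by $w$, and is normalised by $P$ because of \eqref{eq:cocycle}.
\end{proof}

Let $u(1)=(x,y+1)\in C$. Put $u(f)=m(f)u(1)m(f)^{-1}$ for $f\in k(x)^*$, and $u(0)=1$. Then
\begin{equation}\label{eq:scale}
\pi(u(f))=(x,y+f),\qquad m(r)u(f)m(r)^{-1}=u(rf).
\end{equation}
Since $u(1)$ commutes with $P$, we have $u(\ell_g)=\lambda_g^{-1}u(1)\lambda_g$. So for a polynomial $\ell$ of degree at most $1$, the element $u(\ell)$ is the map $(x,y+\ell)\in L_J$.

\begin{Lem}\label{lem:add}
We have $u(f)u(f')=u(f+f')$ for all $f,f'\in k(x)$.
\end{Lem}

\begin{proof}
By \eqref{eq:scale}, the assertion is unchanged when $f$ and $f'$ are multiplied by the same element of $k(x)^*$. It therefore suffices to prove $u(F)u(G)=u(F+G)$ for binary forms $F,G$ of the same degree $n\ge1$, where $u(F)$ stands for $u(F(x,1))$. For $n=1$ this is a relation in $L$.

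Let $n\ge2$. For two forms with a common zero on $\PP^1$, the identity follows by induction, after dividing by a common linear factor. If $F$ and $G$ have no common zero, choose zeros $a,b,c\in\PP^1$ of $F$, $G$, $F+G$ respectively. These points are distinct and $n\ge2$, so there is a form $H$ of degree $n$ vanishing at $a$ and $b$ such that $F-H$ vanishes at $c$. The pairs $(F-H,H)$, $(H,G)$ and $(F-H,H+G)$ have the common zeros $a$, $b$ and $c$ respectively. Hence
\[
u(F)u(G)=u(F-H)u(H)u(G)=u(F-H)u(H+G)=u(F+G).\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:J}
There is a subgroup of $\Gamma$ which contains $A^0$ and $L_J$ and which $\pi$ maps isomorphically onto $J$.
\end{Prop}

\begin{proof}
By \eqref{eq:scale} and the two lemmas, the elements $u(f)m(r)$ form a subgroup $B$, which $\pi$ maps isomorphically onto the group of all maps $(x,ry+f)$. In $Q$ we have
\[
wu(1)w=u(1)m(-1)\,w\,u(1).
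\]
Hence $wu(f)w=m(f)^{-1}wu(1)w\,m(f)\in BwB$ for $f\neq0$. As $w$ inverts every $m(r)$, it follows that $wBw\subset B\cup BwB$. So $N=B\cup BwB$ is a subgroup. Since $\pi(w)\notin\pi(B)$, the set $BwB$ does not meet $\ker\pi$. Thus $\pi$ maps $N$ isomorphically onto $\PGL_2(k(x))$.

The group $N$ is generated by $u(1)$, $w$ and the image of $m$, so it is normalised by $P$. Therefore $NP$ is a subgroup, mapped isomorphically onto $J=\PGL_2(k(x))\rtimes P$. It contains $Q$, which is generated by $u(1)$, $w$ and the $m(c)$ with $c\in k^*$. It contains $L_J$, which is generated by the $\lambda_g=\bar g\,m(\ell_g)^{-1}$ and the $u(\ell_g)$.
\end{proof}

\section{The Cremona group is isomorphic to $\Gamma$}\label{s:iso}

We identify $J$ with the subgroup of $\Gamma$ given by Proposition~\ref{prop:J}, and write $\delta(\gamma)=\delta(\pi(\gamma))$ for $\gamma\in\Gamma$. The involution $\tau$ belongs to $L$ and normalises $A^0$. By Lemma~\ref{lem:basic}(1), the group $\Gamma$ is generated by $J$ and $\tau$, and in $\Gamma$ we have
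\begin{equation}\label{eq:rule}
\tau(A^0L_JA^0)\tau\subset A^0LA^0\subset J\cup J\tau J .
\end{equation}

\begin{Thm}[Theorem B]\label{thm:B}
The homomorphism $\pi\colon\Gamma\to\Bir(\PP^2)$ is an isomorphism.
\end{Thm}

\begin{proof}
We must prove injectivity. Let $\gamma\in\ker\pi$, and write
\[
\gamma=j_n\tau j_{n-1}\cdots j_1\tau j_0,\qquad j_i\in J.
\]
Put $\gamma_i=j_i\tau\cdots\tau j_0$ and $d_i=\delta(\gamma_i)$, so that $d_0=d_n=1$. Define the \emph{height} of an occurrence of $\tau$ in the word to be the value of $\delta$ on the product of this letter and all letters to its right. From right to left, the heights are $d_1,\dots,d_n$. Choose the word so that $D=\max_i d_i$ is minimal and, subject to this, so that $D$ occurs as a height as few times as possible.

Suppose that $D>1$, and let $i$ be the largest index with $d_i=D$. Then $0<i<n$, and $f=\tau\gamma_{i-1}$ satisfies
\[
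\delta(f)=D,\qquad \delta(\tau f)=d_{i-1}\le D,\qquad \delta(\tau j_if)=d_{i+1}<D.
\]
Lemma~\ref{lem:convex} gives a factorisation $j_i=q_r\cdots q_1$. It is an identity in $J$, so it holds in $\Gamma$. In our word, substitute
\[
\tau j_i\tau=(\tau q_r\tau)\cdots(\tau q_1\tau),
\]
rewrite each $\tau q_s\tau$ as an element of $J$ or of $J\tau J$ by \eqref{eq:rule}, and merge adjacent letters from $J$. Two occurrences of $\tau$ disappear, one of them of height $D$. The other old occurrences keep their heights. A new occurrence coming from $\tau q_s\tau$ has height
\[
\delta(\tau q_s\cdots q_1\tau\gamma_{i-1})=\delta(\tau q_s\cdots q_1f)<D.
\]
This contradicts the choice of the word. Hence all $d_i$ equal $1$.

We now show by induction that $\gamma_i\in JL$, which is clear for $i=0$. Let $\gamma_{i-1}=jl$ with $j\in J$ and $l\in L$. Then $\delta(\tau j)=\delta(\tau jl)=d_i=1$, so $j\in A^0L_J$ by Lemma~\ref{lem:basic}(2). Thus $\gamma_i=j_i\tau jl\in J\tau A^0L=JL$.

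In particular $\gamma=jl$ for some $j\in J$ and $l\in L$. Since $\pi(\gamma)=1$, we have $l\in L_J$, so $\gamma\in J$. As $\pi$ is injective on $J$, we conclude that $\gamma=1$.
\end{proof}

\begin{Cor}[{\cite[Theorem~B]{Zim16}}]\label{cor:three}
Let $\mathfrak G$ be the free product of $L$, $A$ and $\Aut(\FF_2)$, amalgamated along their pairwise intersections, modulo $(\rho\sigma)^2=1$. Then the natural map $\mathfrak G\to\Bir(\PP^2)$ is an isomorphism.
\end{Cor}

\begin{proof}
The isomorphism $\pi$ factors as $\Gamma\to\mathfrak G\to\Bir(\PP^2)$. The first arrow is surjective by Lemma~\ref{lem:basic}(3), because $w\in A$. So both arrows are isomorphisms.
\end{proof}

\section{A compact presentation of the Cremona group}\label{s:cp}

Let $k=\C$. We use the following standard fact.

\begin{Prop}[{\cite[Satz~3.2]{Abe72}, \cite[\S8.A]{CH16}}]\label{prop:Lie}
A Lie group with finitely many connected components has a compact generating set, and it is compactly presented by each of its compact generating sets.
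\end{Prop}

\begin{Cor}[Theorem A]
If $K$ is a compact neighbourhood of $1$ in $\Aut(\PP^2_\C)$, then $\Bir(\PP^2_\C)$ is compactly presented by $K\cup\{\sigma\}$.
\end{Cor}

\begin{proof}
The Lie group $L$ is connected, while $A$ and $C$ have two components each. Let $K_C$ be a compact generating set of $C$. The powers of the interior of $K\cap K^{-1}$ form an increasing open cover of $L$. So $K$ generates $L$, and there is an integer $M$ such that each $c\in K_C\cup\{\rho\}$ is the value of a word $W_c$ of length at most $M$ in $K$.

The translations $(x+b,y)\in C$ and their conjugates $(x/(bx+1),y)$ under $\sigma$ generate $P$. Since $\tau\in C$, the compact set $K_C\cup\{\sigma\}$ generates $A$. Proposition~\ref{prop:Lie} gives presentations
\[
L=\langle K\mid R_L\rangle,\qquad A=\langle K_C\cup\{\sigma\}\mid R_A\rangle
\]
with relators of bounded length. To amalgamate $L$ and $A$ along $C$, it suffices to identify the two copies of each generator $c\in K_C$. By Theorem~\ref{thm:B},
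\[
\Bir(\PP^2_\C)=\big\langle K\sqcup K_C\sqcup\{\sigma\}\ \big|\ R_L,\ R_A,\ (W_\rho\sigma)^2,\ c^{-1}W_c\ \ (c\in K_C)\big\rangle .
\]
Eliminate each generator $c\in K_C$ by substituting $W_c$ for it. This multiplies the lengths of the relators in $R_A$ by at most $M$. We obtain a presentation on the compact set $K\cup\{\sigma\}$ with relators of bounded length.
\end{proof}

\end{document}
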